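\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Hol}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gr}{\R^{\N}/\ell^\infty}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Spec}{Spec}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\title{Negative K-theory of rings of holomorphic functions}
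\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that \(K_{-2}\) of the ring of holomorphic functions on a
  connected Stein manifold has uncountable rank whenever the dimension
  is at least two.  In particular, the entire functions in two
  variables form a regular coherent domain with nonzero negative
  K-theory.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The negative K-groups of a Noetherian ring are invariants of its
singularities.  They vanish for regular rings~\cite{Bass}, and
\(K_{-2}\) of a normal surface counts the loops in the exceptional
curve of a resolution~\cite{Weibel}.  For the rings of functions that
occur in analysis, they are expected to be topological invariants.
Corti\~nas and Thom~\cite{CT} proved that they are homotopy invariant
for rings of continuous functions on compact spaces, which is the
commutative case of a conjecture by Rosenberg.  Aoki~\cite{Aoki}
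proved that \(K_{-1}\) is homotopy invariant for all Banach rings.  He
also observed that \(K_{-2}\) behaves differently for holomorphic
functions on \emph{singular} spaces, using examples by
Reid~\cite{Reid}.  On a semianalytic Stein compact set in a
\emph{manifold}, the holomorphic functions form a regular Noetherian
ring, so that the negative K-groups vanish (see \cite{Frisch}
and~\cite{Aoki}).

These results leave open the most basic case, the ring \(\Hol(X)\) of
all holomorphic functions on a Stein manifold~\(X\).  This ring is not
Noetherian.  For \(X=\C^m\), both smoothness and homotopy invariance
suggest that its negative K-groups vanish.  We are going to show that
this is false.  If~\(X\) is connected and of dimension at least two,
then \(K_{-2}(\Hol(X))\) surjects onto the group of real sequences
modulo bounded sequences.  Thus the negative K-theory of \(\Hol(X)\)
vanishes exactly when \(\dim X\le1\).

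This also bears on a problem in algebra.  Schlichting proved that
\(K_{-1}\) of an abelian category vanishes and conjectured the same in
all negative degrees~\cite{Schlichting}.  Neeman~\cite{Neeman}
disproved this, using a category of acyclic complexes of vector
bundles on a singular curve.  For the finitely presented modules over
a ring, the conjecture says that a regular coherent ring has no
negative K-theory.  This is true if all polynomial rings over the ring
are again coherent (see~\cite{AGH}), and we know of no published
commutative counterexample.  The ring \(\Hol(\C^2)\) turns out to be
one.  So is Soublin's classical example~\cite{Soublin} of a coherent
ring whose polynomial ring is not coherent.

The classes that we find vanish on every relatively compact open
subset of~\(X\), so they have to be detected at infinity.  We map
\(K_{-2}\) to the second cohomology of a space of valuations.  That
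such spaces see the combinatorial part of cohomology goes back to
Berkovich~\cite{Berkovich}; the link with K-theory rests on the
descent theorems of Kerz, Strunk and Tamme~\cite{KST}.  Each point of
a smooth surface gives a square of monomial valuations.  We integrate
cohomology classes over these squares along a discrete sequence of
points.  A class that vanishes has bounded integrals because
valuations are monotone along the edges of a square.  We then produce
classes whose integrals grow as we please.  They come from maps to a
fixed singularity that wind more and more often around its exceptional
cycle.  The monomials that do this are modelled on Hirzebruch's
resolution of cusps~\cite{Hirzebruch}.  Unbounded winding is also what
makes the first cohomology of the Stone--\v Cech compactification of
the real line nonzero~\cite{Dowker}.

The last section treats products and ultrapowers of regular local
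rings and real analytic functions.  We do not compute \(K_{-2}\)
completely, and we do not decide whether \(K_{-n}(\Hol(X))\) vanishes
for \(n\ge3\) and \(\dim X\ge2\).  Our examples are not
\(\mathrm C^*\)-algebras and say nothing about Rosenberg's conjecture
itself.

\section{The space of valuations of a scheme}
\label{sec:valuations}

We fix a field~\(k\), which is~\(\Q\) when we deal with rings of
functions.  Algebras are commutative, unital \(k\)-algebras, and
schemes are separated and of finite type over~\(k\).  Let~\(K\) denote
the nonconnective K-theory spectrum.  It commutes with filtered
colimits of rings and satisfies Zariski descent, and \(K_{-n-1}(A)\)
is a natural direct summand of \(K_{-n}(A[t^{\pm1}])\) for \(n\ge0\)
(see \cite{Bass} and~\cite{TT}).  Cohomology of spaces means sheaf
cohomology.

\begin{definition}
  For an algebra~\(A\), let \(V(A)\subseteq[0,1]^A\) be the compact
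  space of maps \(\abs{\,\cdot\,}\colon A\to[0,1]\) with
  \[
    \abs0=0,\qquad \abs1=1,\qquad \abs{ab}=\abs a\abs b,\qquad
    \abs{a+b}\le\max(\abs a,\abs b).
  \]
  For a scheme~\(Y\), let~\(Y^\beth\) be the set of pairs
  \((y,\abs{\,\cdot\,})\), where \(y\in Y\) and \(\abs{\,\cdot\,}\) is
  a non-Archimedean absolute value on the residue field~\(k(y)\) that
  is trivial on~\(k\) and has a centre on~\(Y\).  We give it the
  topology of a subspace of the Berkovich analytification of~\(Y\).
\end{definition}

The space~\(Y^\beth\) is compact Hausdorff and functorial in~\(Y\), and
\((\Spec A)^\beth=V(A)\) (see~\cite{Thuillier}).  It only depends on
the reduced scheme of~\(Y\).

Let \(p\colon T'\to T\) be a continuous map of compact Hausdorff
spaces and let \(T_0\subseteq T\) be closed.  We call the square
formed by \(p^{-1}(T_0)\), \(T'\), \(T_0\) and~\(T\) \emph{excisive}
if~\(p\) is bijective over \(T\setminus T_0\).  Then~\(p\) is a
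homeomorphism over \(T\setminus T_0\), being proper.  Hence it induces
an isomorphism on relative cohomology, and there is a Mayer--Vietoris
sequence with boundary maps
\(\partial\colon H^n(p^{-1}(T_0);\Z)\to H^{n+1}(T;\Z)\).

An \emph{abstract blow-up square} is given by a proper map
\(p\colon\tilde Y\to Y\) and a closed subscheme \(Z\subseteq Y\) such
that~\(p\) is an isomorphism over \(Y\setminus Z\).  Its fourth corner
is \(E\defeq p^{-1}(Z)\).  A \emph{Nisnevich square} is given by an
\'etale map \(p\colon W\to Y\) and an open subscheme \(U\subseteq Y\)
such that~\(p\) is an isomorphism over the reduced complement
of~\(U\).  These two kinds of squares generate the cdh-topology.

\begin{lemma}
  \label{lem:excisive}
  The functor \(Y\mapsto Y^\beth\) maps abstract blow-up squares and
  Nisnevich squares to excisive squares.
\end{lemma}

\begin{proof}
  In an abstract blow-up square, \(Z^\beth\) is the closed set of all
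  \((y,\abs{\,\cdot\,})\) with \(y\in Z\), and its preimage
  is~\(E^\beth\).  A point \(y\notin Z\) has a unique preimage
  in~\(\tilde Y\), with the same residue field.  An absolute value on
  this field with a centre on~\(Y\) also has a centre on~\(\tilde Y\)
  because~\(p\) is proper.

  In a Nisnevich square, \(U^\beth\) is the compact set of points with
  centre in~\(U\), and its preimage is \(p^{-1}(U)^\beth\).  Take a
  point \((y,\abs{\,\cdot\,})\) with centre outside~\(U\), and
  let~\(\mathfrak o\) be the valuation ring of the completion
  of~\(k(y)\).  The map \(\Spec\mathfrak o\to Y\) lifts uniquely
  to~\(W\) on the closed point.  Since~\(\mathfrak o\) is Henselian,
  it lifts uniquely to a map \(\Spec\mathfrak o\to W\), which gives a
  preimage in~\(W^\beth\).  Any other preimage is given by a map
  \(\Spec\mathfrak o'\to W\) for an extension~\(\mathfrak o'\)
  of~\(\mathfrak o\) of complete valuation rings.  By the same
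  uniqueness, this map factors through \(\Spec\mathfrak o\).  So the
  two preimages are equal.
\end{proof}

\begin{proposition}
  \label{pro:rho}
  There is a map of presheaves of spectra
  \(\rho\colon K(Y)\to R\Gamma(Y^\beth;\Z)\) that induces the rank map
  \(K_0(Y)\to H^0(Y^\beth;\Z)\).
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:excisive}, \(F(Y)\defeq R\Gamma(Y^\beth;\Z)\)
  maps the generating squares of the cdh-topology to homotopy
  pullbacks.  So~\(F\) is a cdh-sheaf of spectra~\cite{Voevodsky}.
  The connective cover of~\(F\) is \(H^0(Y^\beth;\Z)\), so that the
  rank gives a map \(K_{\ge0}\to F\) from connective K-theory.  The
  map \(K_{\ge0}\to K\) becomes an equivalence after
  cdh-sheafification \cite[Theorem~6.3]{KST}; in characteristic zero,
  this follows already from resolution of singularities and the
  vanishing of negative K-theory for regular schemes.  Hence our map
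  extends to~\(K\).
\end{proof}

Any algebra~\(A\) is the filtered union of its finitely generated
subalgebras~\(B\), and \(V(A)=\varprojlim V(B)\).  Thus we get natural
maps
\[
  \rho\colon K_{-n}(A)\to H^n(V(A);\Z)
\]
for all algebras.  We will produce classes in negative K-theory with
the following lemma.

\begin{lemma}
  \label{lem:boundary}
  Consider an abstract blow-up square as above and let
  \(n\in\{0,1\}\).  If~\(E\) is a union of \(n+1\) affine open subsets,
  then there is a map \(\partial\colon K_{-n}(E)\to K_{-n-1}(Y)\) with
  \(\rho\circ\partial=\partial\circ\rho\).
\end{lemma}

\begin{proof}
  Let \(Z_m\) and~\(E_m\) be the infinitesimal neighbourhoods of \(Z\)
  and~\(E\).  Dividing a ring by a nilpotent ideal induces a
  surjection on~\(K_1\) and isomorphisms on~\(K_i\) for \(i\le0\).  So
  the fibre of \(K(E_m)\to K(E)\) is \(1\)-connective for \(n=0\).  By
  Zariski descent, it is \(0\)-connective for \(n=1\).  In both cases,
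  \(K_{-n}(E_m)\cong K_{-n}(E)\) for all~\(m\).  By
  \cite[Theorem~A]{KST}, the maps \(K_i(Y,Z_m)\to K_i(\tilde Y,E_m)\)
  form an isomorphism of pro-groups for each~\(i\).  We
  let~\(\partial\) be the composite of the maps of pro-groups
  \[
    K_{-n}(E)\cong\{K_{-n}(E_m)\}\to\{K_{-n-1}(\tilde Y,E_m)\}
    \cong\{K_{-n-1}(Y,Z_m)\}\to K_{-n-1}(Y).
  \]
  Since \(E_m^\beth=E^\beth\) and \(Z_m^\beth=Z^\beth\), the
  map~\(\rho\) carries this to the composite that defines the
  Mayer--Vietoris boundary map.
\end{proof}

\section{The winding homomorphism}
\label{sec:winding}

Let~\(k'\) be an extension field of~\(k\).  For
\(f=\sum f_{mn}u^mv^n\in k'[[u,v]]\) and \((r,s)\in[0,1]^2\), let
\[
  \abs f_{r,s}\defeq\max\{r^ms^n : f_{mn}\neq0\},
\]
where \(0^0=1\) and \(\abs0_{r,s}=0\).  Only the finitely many
exponents that are minimal for the product order on~\(\N^2\) matter.
Hence \(\abs f_{r,s}\) is a Lipschitz function of \((r,s)\), and it is
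nondecreasing in each variable.  It is multiplicative in~\(f\) for
\(0<r,s<1\) because initial forms multiply in the domain \(k'[u,v]\).
By continuity, \(\abs{\,\cdot\,}_{r,s}\in V(k'[[u,v]])\) for all
\((r,s)\in[0,1]^2\).

Now let~\(A\) be an algebra with a sequence of homomorphisms
\(\varphi_j\colon A\to k'[[u,v]]\), \(j\in\N\).  These give maps
\[
  \iota_j\colon[0,1]^2\to V(A),\qquad
  (r,s)\mapsto\abs{\varphi_j(\,\cdot\,)}_{r,s}.
\]
For a finite subset \(F\subseteq A\), let
\(\gamma_F\colon V(A)\to\R^F\) be the coordinate projection.  The
space \(V(A)\) is the inverse limit of the compact sets
\(\gamma_F(V(A))\).  Therefore, \(H^2(V(A);\R)\) is the inductive
limit of the de Rham cohomology groups \(H^2_{\mathrm{dR}}(U)\), taken
over all~\(F\) and all open neighbourhoods~\(U\) of \(\gamma_F(V(A))\)
in~\(\R^F\).  Let \(\ell^\infty\subseteq\R^\N\) be the subgroup of
bounded sequences.

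\begin{lemma}
  \label{lem:winding}
  There is a well-defined homomorphism \(H^2(V(A);\R)\to\Gr\) that
  maps the class of a closed \(2\)-form~\(\omega\) on
  \(U\subseteq\R^F\) to the class of the sequence
  \[
    j\mapsto\int_{[0,1]^2}(\gamma_F\circ\iota_j)^*\omega.
  \]
\end{lemma}

\begin{proof}
  The integrals exist because \(\gamma_F\circ\iota_j\) is Lipschitz.
  They are additive in~\(\omega\) and do not change if we
  enlarge~\(F\) or shrink~\(U\).  So it remains to bound them when
  \(\omega=d\eta\) with \(\eta=\sum_{a\in F}\eta_a\,dz_a\).  Let~\(c\)
  be a bound for all~\(\abs{\eta_a}\) on the compact set
  \(\gamma_F(V(A))\).  Along each of the four edges of the square,
  each coordinate of \(\gamma_F\circ\iota_j\) is monotone with values
  in \([0,1]\).  By Stokes' Theorem, the integral has absolute value
  at most \(4c\cdot\#F\).  This does not depend on~\(j\).
\end{proof}

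\begin{definition}
  The \emph{winding homomorphism} \(w\colon K_{-2}(A)\to\Gr\) of the
  sequence~\((\varphi_j)\) is the composite of
  \(\rho\colon K_{-2}(A)\to H^2(V(A);\Z)\), the change of coefficients
  to~\(\R\), and the map in Lemma~\ref{lem:winding}.
\end{definition}

This is natural in~\(A\): if \(\psi\colon A'\to A\) is a homomorphism,
then the winding homomorphism of \((\varphi_j\circ\psi)\) is
\(w\circ\psi_*\).

\begin{example}
  \label{exa:Stein}
  Let~\(X\) be a connected Stein manifold of dimension at least two.
  It is not compact, so it contains a sequence of distinct
  points~\(x_j\) without accumulation points.  Choose germs of
  holomorphic embeddings \((\C^2,0)\to(X,x_j)\).  Pulling back and
  taking Taylor series gives homomorphisms
  \(\varphi_j\colon\Hol(X)\to\C[[u,v]]\).
\end{example}

\begin{theorem}
  \label{the:main}
  For any choices as in Example~\textup{\ref{exa:Stein}}, the winding
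  homomorphism
  \[
    w\colon K_{-2}(\Hol(X))\to\Gr
  \]
  is surjective.
\end{theorem}

The target is a rational vector space whose dimension is the
cardinality of the continuum.  So \(K_{-2}(\Hol(X))\) has uncountable
rank.  In contrast, any compact subset of~\(X\) lies in a semianalytic
Stein compact set.  Hence every class in \(K_{-2}(\Hol(X))\) restricts
to zero on every relatively compact open subset.

\section{Proof of the main theorem}
\label{sec:proof}

We first construct a universal class in~\(K_{-2}\).  Let
\[
  S\defeq k\bigl[a_0,a_1,a_2,(c_\mu)_{\abs\mu=4}\bigr]\Bigm/
  \Bigl(a_0a_1a_2-\sum_{\abs\mu=4}c_\mu a^\mu\Bigr),
\]
where~\(a^\mu\) runs through the monomials of degree four in
\(a_0,a_1,a_2\).  We call a triple \((a_0,a_1,a_2)\) in an
algebra~\(A\) \emph{admissible} if \(a_0a_1a_2\in(a_0,a_1,a_2)^4\).
Such a triple is the image of the generators under a homomorphism
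\(S\to A\).  The map
\(\gamma\defeq(\abs{a_0},\abs{a_1},\abs{a_2})\) sends \(V(S)\) into
\[
  M\defeq\bigl\{z\in[0,1]^3 : z_0z_1z_2\le\max(z_0,z_1,z_2)^4\bigr\}.
\]
The only points of~\(M\) on the diagonal are \((0,0,0)\) and
\((1,1,1)\).  So~\(M\) is contained in
\[
  U\defeq\R^3\setminus\{(t,t,t) : 1/3\le t\le2/3\}.
\]
Let \(\zeta\defeq e^{2\pi i/3}\) and let
\(\theta(z)\defeq\arg(z_0+\zeta z_1+\zeta^2z_2)\).  This is defined
modulo~\(2\pi\) away from the diagonal.  Let
\(\chi(z)\defeq\chi_0(z_0+z_1+z_2)\) for a smooth, nondecreasing
function~\(\chi_0\) that is~\(0\) on \((-\infty,1]\) and~\(1\) on
\([2,\infty)\).  Then
\[
  \omega\defeq\frac1{2\pi}\,d\chi\wedge d\theta
\]
extends by zero to a smooth, closed form on~\(U\).  Its integral over
the boundary of the cube \([0,1]^3\) is~\(\pm1\).  So it represents a
generator of \(H^2(U;\Z)\cong\Z\).

\begin{proposition}
  \label{pro:kappa}
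  There is \(\kappa\in K_{-2}(S)\) with
  \(\rho(\kappa)=\gamma^*[\omega]\).
\end{proposition}

\begin{proof}
  Let \(Q\defeq\{y\in[0,1]^3:\max y_i=1\}\), which is a disc.  The
  subsets \(Q_i\defeq\{y\in Q:y_i=0\}\) are three arcs.  They meet in
  their end points and form a circle~\(C\).  There is a continuous map
  \[
    y\colon(\Pj^2)^\beth\to Q,\qquad
    y_i\defeq\abs{x_i}/\max(\abs{x_0},\abs{x_1},\abs{x_2}).
  \]
  Let \(\Delta\subseteq\Pj^2\) be the triangle \(x_0x_1x_2=0\).  Its
  normalisation consists of three lines.  Together with the three
  nodes and their six preimages, it gives an abstract blow-up square.
  The map~\(y\) sends the resulting excisive square to the excisive
  square of \(\bigsqcup Q_i\to C\).  A generator~\(\tau\) of
  \(H^1(C;\Z)\) is the boundary of an integer-valued function on the
  six end points of the arcs.  This function is the rank of a class in
  \(K_0\) of the six preimages of the nodes.  So
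  Lemma~\ref{lem:boundary} for \(n=0\) gives \(\xi\in K_{-1}(\Delta)\)
  with \(\rho(\xi)=y^*\tau\).

  Let \(Y\defeq\Spec S\), let~\(Z\) be defined by \(a_0=a_1=a_2=0\),
  and let \(\tilde Y\subseteq\Pj^2\times Y\) be the blow-up of~\(Y\)
  along~\(Z\).  On the chart \(x_i=1\), we have \(a_l=a_ix_l\) for
  all~\(l\), and~\(a_i\) is not a zero divisor.  Dividing the defining
  relation of~\(S\) by~\(a_i^3\) gives
  \begin{equation}
    \label{eq:chart}
    x_0x_1x_2\in(a_i).
  \end{equation}
  So the exceptional divisor~\(E\) is a closed subscheme of
  \(\Delta\times Z\).  It is the union of the two affine open subsets
  where \(x_0+x_1+x_2\neq0\) and where
  \(x_0x_1+x_1x_2+x_2x_0\neq0\).  Let~\(\xi_E\) be the pullback
  of~\(\xi\) to~\(E\).  Lemma~\ref{lem:boundary} for \(n=1\) gives a
  class \(\partial\xi_E\in K_{-2}(S)\) with
  \(\rho(\partial\xi_E)=\partial(y^*\tau)\).

  To identify this cohomology class, let
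  \[
    \tilde M\defeq\{(t,y)\in[0,1]\times Q : y_0y_1y_2\le t\}.
  \]
  The map \(\tilde M\to M\), \((t,y)\mapsto ty\), is bijective over
  \(M\setminus\{0\}\), and the preimage of~\(0\) is
  \(\{0\}\times C\).  So it gives an excisive square.  The
  space~\(\tilde M\) is contractible because it deformation retracts
  onto \(\{1\}\times Q\).  Hence
  \(\partial\colon H^1(C;\Z)\to H^2(M;\Z)\) is an isomorphism.
  By~\eqref{eq:chart}, \((\max\abs{a_i},y)\) maps \(\tilde Y^\beth\)
  to~\(\tilde M\).  This lifts \(\gamma\colon Y^\beth\to M\) and gives
  a map of excisive squares.  Therefore,
  \(\rho(\partial\xi_E)=\gamma^*(\partial\tau)\).

  The inclusions \(\partial[0,1]^3\subseteq M\subseteq U\) induce maps
  between three infinite cyclic groups on \(H^2(\,\cdot\,;\Z)\), and
  their composite is an isomorphism.  So~\([\omega]\) restricts to a
  generator of \(H^2(M;\Z)\), that is, to \(\pm\partial\tau\).  We take
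  \(\kappa\defeq\pm\partial\xi_E\) with the same sign.
\end{proof}

Next we need admissible triples with large winding numbers.  Define a
strictly increasing sequence of integers by \(\lambda_0=0\),
\(\lambda_1=1\) and \(\lambda_{l+1}=5\lambda_l-\lambda_{l-1}\).  Fix
\(n\ge1\), let \(N\defeq3n\), and put
\[
  m_l\defeq u^{\lambda_l}v^{\lambda_{N-l}}\quad(0\le l\le N),\qquad
  b_i\defeq\sum_{l\equiv i\bmod3}m_l\quad(i=0,1,2).
\]
Then \(m_{l-1}m_{l+1}=m_l^5\) for \(0<l<N\).  Let~\(I_n\) be the ideal
generated by \(b_0,b_1,b_2\) in the local ring \(k[u,v]_{(u,v)}\).  We
use the same name for its extension to other local rings.  We write
\(b_i^{(n)}\) if the dependence on~\(n\) matters.

Let~\(\nu\) be an additive real valuation on \(k[u,v]\) or
\(k'[[u,v]]\) that is nonnegative, with \(0<\nu(u),\nu(v)<\infty\).
Put \(\nu_l\defeq\nu(m_l)>0\) and \(\mu\defeq\min\nu_l\).  Then
\begin{equation}
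  \label{eq:convex}
  \nu_{l-1}-2\nu_l+\nu_{l+1}=3\nu_l>0\qquad\text{for }0<l<N.
\end{equation}
So the minimum~\(\mu\) is attained at one index or at two adjacent
indices.  If it is attained at~\(l\), then all other summands of
\(b_{l\bmod3}\) have strictly larger value.  Thus
\begin{equation}
  \label{eq:dominant}
  \nu(b_i)\ge\mu\quad\text{for all }i,\qquad
  \nu(b_{l\bmod3})=\mu\quad\text{if }\nu_l=\mu.
\end{equation}

\begin{lemma}
  \label{lem:admissible}
  The ideal~\(I_n\) contains a power of the maximal ideal.  Let~\(R\)
  be a Noetherian local ring with a local homomorphism
  \(k[u,v]_{(u,v)}\to R\).  If \(a_i\in R\) satisfy
  \(a_i\equiv b_i\bmod I_n^2\) for \(i=0,1,2\), then
  \((a_0,a_1,a_2)\) is admissible.
\end{lemma}

\begin{proof}
  Integral closure in \(k[u,v]_{(u,v)}\) may be tested with discrete
  valuations~\(\nu\) centred at the maximal ideal
  \cite[Section~6.8]{HS}.  For these, \eqref{eq:dominant} gives
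  \(\nu(I_n)=\mu\).  So all~\(m_l\) are integral over~\(I_n\).
  Since \(m_0\) and~\(m_N\) are powers of \(v\) and~\(u\), the first
  claim follows.

  If \(l-h\ge2\), then summing~\eqref{eq:convex} gives
  \[
    \nu_h+\nu_l=\nu_{h+1}+\nu_{l-1}+3\sum_{h<e<l}\nu_e\ge5\mu.
  \]
  Each term of \(b_0b_1b_2\) is a product of three monomials~\(m_l\)
  with distinct indices, and two of these indices differ by at least
  two.  Hence \(\nu(b_0b_1b_2)\ge6\mu\), so that \(b_0b_1b_2\) is
  integral over~\(I_n^6\).  The Brian\c con--Skoda Theorem of Lipman
  and Sathaye~\cite{LS} says that
  \(\overline{I^{e+g}}\subseteq I^{e+1}\) for \(e\ge0\) if~\(I\) is an
  ideal with \(g\)~generators in a regular ring.  For \(e=g=3\), it
  gives \(b_0b_1b_2\in I_n^4\).

  Finally, \(a_0,a_1,a_2\) generate~\(I_nR\) by Nakayama's Lemma, and
  \(a_0a_1a_2\equiv b_0b_1b_2\) modulo~\(I_n^4R\).
\end{proof}

\begin{lemma}
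  \label{lem:integral}
  There is a sign~\(\varepsilon\) with the following property.  Let
  \(n\ge1\), let \(a_i\in k'[[u,v]]\) satisfy
  \(a_i\equiv b_i^{(n)}\bmod I_n^2\), and define
  \(z\colon[0,1]^2\to M\) by \(z_i(r,s)\defeq\abs{a_i}_{r,s}\).  Then
  \[
    \Bigl\lvert\int_{[0,1]^2}z^*\omega-\varepsilon n\Bigr\rvert
    \le\frac13.
  \]
\end{lemma}

\begin{proof}
  The map~\(z\) has values in~\(M\) by Lemma~\ref{lem:admissible}.  We
  parametrise the open square by
  \((r,s)=(e^{-t\alpha},e^{-t(1-\alpha)})\) with \(0<\alpha<1\) and
  \(t>0\).  Then \(z_i=\exp(-t\nu(a_i))\) for the monomial
  valuation~\(\nu\) with \(\nu(u)=\alpha\) and \(\nu(v)=1-\alpha\).
  Elements of~\(I_n^2\) have value at least \(2\mu>\mu\).
  So~\eqref{eq:dominant} also holds for the~\(a_i\).  In particular,
  \(\max z_i=e^{-t\mu}\) lies strictly between \(0\) and~\(1\).  Hence
  \(z\) avoids the diagonal, and \(\theta\circ z\) has a continuous
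  real-valued branch~\(\vartheta\) on the open square.

  For \(0\le l<N\), the difference
  \[
    \nu_{l+1}-\nu_l=\alpha(\lambda_{l+1}-\lambda_l)
    -(1-\alpha)(\lambda_{N-l}-\lambda_{N-l-1})
  \]
  increases with~\(\alpha\) and has a unique zero
  \(\alpha_l\in(0,1)\).  By~\eqref{eq:convex},
  \(\alpha_0>\alpha_1>\dotsb>\alpha_{N-1}\).  Put \(\alpha_{-1}=1\)
  and \(\alpha_N=0\).  On the strip
  \(\alpha_l\le\alpha\le\alpha_{l-1}\), we have \(\nu_l=\mu\), so that
  \(z_{l\bmod3}\) is a maximal coordinate of~\(z\).  This means
  that~\(\theta(z)\) is within \(\pi/3\) of \(2\pi l/3\)
  modulo~\(2\pi\).  On the line \(\alpha=\alpha_l\), this holds both
  for \(l\) and for \(l+1\).  Since the strips are connected, we may
  choose the branch so that
  \begin{equation}
    \label{eq:sector}
    \abs{\vartheta-2\pi l/3}\le\pi/3
    \qquad\text{for }\alpha_l\le\alpha\le\alpha_{l-1},\quad
    0\le l\le N.
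  \end{equation}

  Now integrate \(2\pi z^*\omega=-d(\vartheta\,d(\chi\circ z))\) over
  the region \(\delta\le\alpha\le1-\delta\) for small \(\delta>0\).
  No~\(a_i\) is zero, by~\eqref{eq:dominant}.  So on this region,
  \(\chi\circ z\) is~\(1\) for all small~\(t\) and~\(0\) for all
  large~\(t\), uniformly in~\(\alpha\).  It is monotone in~\(t\).  By
  Stokes' Theorem, the integral is the difference of the integrals of
  \(\vartheta\,d(\chi\circ z)\) over the rays \(\alpha=\delta\) and
  \(\alpha=1-\delta\).  Up to a common sign, these are averages
  of~\(\vartheta\) with respect to probability measures.
  By~\eqref{eq:sector}, the averages are within \(\pi/3\) of
  \(2\pi N/3=2\pi n\) and of~\(0\), respectively.  Letting
  \(\delta\to0\) gives the claim, where~\(\varepsilon\) only depends
  on the orientation of the square.
\end{proof}

For instance, for \(n=1\) the triple is
\[
  b_0=u^{24}+v^{24},\qquad b_1=uv^5,\qquad b_2=u^5v.
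\]
As~\(\alpha\) decreases from \(1\) to~\(0\), the largest of the three
is first~\(b_0\), then \(b_1\), then~\(b_2\), and then~\(b_0\) again.
The changes occur at \(\alpha=19/20\), \(1/2\) and~\(1/20\).  This is
one turn around the circle~\(C\).  For larger~\(n\), there are
\(n\)~turns.  But there are still only three functions, and they
satisfy a relation of the same shape.

Proposition~\ref{pro:kappa} and Lemma~\ref{lem:integral} combine to
the following criterion.

\begin{lemma}
  \label{lem:criterion}
  Let~\(A\) be an algebra with homomorphisms
  \(\varphi_j\colon A\to k'[[u,v]]\).  Let~\((n_j)\) be a sequence of
  positive integers, and let \((a_0,a_1,a_2)\) be an admissible triple
  in~\(A\) with
  \[
    \varphi_j(a_i)\equiv b_i^{(n_j)}\bmod I_{n_j}^2
    \qquad\text{for all }i,j.
  \]
  Then \(w\) maps the image of~\(\kappa\) under a corresponding
  homomorphism \(S\to A\) to the class of \((\varepsilon n_j)\).  If
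  such triples exist for all~\((n_j)\), then~\(w\) is surjective.
\end{lemma}

\begin{proof}
  Since~\(\rho\) is natural, it maps the image of~\(\kappa\) to the
  class of the form~\(\omega\) in the coordinates
  \(\abs{a_0},\abs{a_1},\abs{a_2}\).  So the first claim is
  Lemma~\ref{lem:integral}.  Any real sequence is, up to a bounded
  sequence, a difference of two sequences of positive integers.
\end{proof}

It remains to find such triples of holomorphic functions.  We fix the
sequence~\((n_j)\) and begin with \(X=\C^2\).  Let
\(p_j\defeq(j,0)\), with the local coordinates \(u=z_1-j\) and
\(v=z_2\).  By Cartan's Theorem~B, we may prescribe the jets of a
holomorphic function on a Stein manifold on any closed discrete set,
to any finite order that depends on the point.  The first part of
Lemma~\ref{lem:admissible} shows that the condition
\begin{equation}
  \label{eq:jets}
  a_i\equiv b_i^{(n_j)}\bmod I_{n_j}^2\quad\text{at }p_j
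  \text{ for all }j
\end{equation}
is of this kind.

Choose a nonzero entire function~\(a_0\) that
satisfies~\eqref{eq:jets}.  The irreducible components of its zero set
form a locally finite family of curves.  Pick one point on each of
them, different from all~\(p_j\).  These points form a closed discrete
set.  Choose~\(a_1\) so that it satisfies~\eqref{eq:jets} and has the
value~\(1\) at these points.  Then the common zeros of \(a_0\)
and~\(a_1\) form a closed discrete set.  Choose~\(a_2\) so that it
satisfies~\eqref{eq:jets} and has the value~\(1\) at all these common
zeros other than the~\(p_j\).

Let~\(\mathcal I\) be the ideal sheaf generated by \(a_0,a_1,a_2\).
The germ of \(a_0a_1a_2\) at~\(p_j\) belongs to~\(\mathcal I^4\) by
Lemma~\ref{lem:admissible}.  At all other points, \(\mathcal I\) is
the unit ideal.  So \(a_0a_1a_2\) is a section of~\(\mathcal I^4\).
The monomials~\(a^\mu\) of degree four define a surjection of coherent
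sheaves \(\Hol^{15}\to\mathcal I^4\).  By Theorem~B, it is surjective
on global sections.  Thus \((a_0,a_1,a_2)\) is admissible in
\(\Hol(\C^2)\).

Now let \(X\) and~\(\varphi_j\) be as in Example~\ref{exa:Stein}.
Prescribing jets at the points~\(x_j\), we find a holomorphic map
\(f=(f_1,f_2)\colon X\to\C^2\) with
\[
  \varphi_j(f_1)\equiv j+u,\qquad \varphi_j(f_2)\equiv v
  \qquad\bmod I_{n_j}^2
\]
for all~\(j\).  The triple \((a_0\circ f,a_1\circ f,a_2\circ f)\) is
admissible in \(\Hol(X)\).  It satisfies the congruences in
Lemma~\ref{lem:criterion} by~\eqref{eq:jets}.  Hence~\(w\) is
surjective, and Theorem~\ref{the:main} is proved.

\section{Some consequences and variants of the main theorem}
\label{sec:variants}

A ring is \emph{regular coherent} if each finitely presented module
has a finite resolution by finitely generated projective modules.
This holds for any coherent ring of finite weak dimension.  The
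K-theory of such a ring is that of its abelian category of finitely
presented modules.  So its~\(K_{-1}\) vanishes by Schlichting's
theorem~\cite{Schlichting}.

\begin{corollary}
  \label{cor:Stein}
  Let~\(X\) be a connected Stein manifold.  Then
  \(K_{-n}(\Hol(X))=0\) for all \(n\ge1\) if and only if
  \(\dim X\le1\).  If \(\dim X=2\), then \(\Hol(X)\) is a regular
  coherent domain with \(K_{-2}(\Hol(X))\neq0\), and the polynomial
  ring \(\Hol(X)[t]\) is not coherent.
\end{corollary}

\begin{proof}
  Write \(A\defeq\Hol(X)\).  The sections of a holomorphic vector
  bundle on~\(X\) form a finitely generated projective
  \(A\)-module~\cite{Forster}.

  If \(\dim X\le1\), then the image of a map of sheaves
  \(\Hol^a\to\Hol^b\) is a vector bundle.  By Theorem~B, its sections
  are the image of \(A^a\to A^b\).  So~\(A\) is semihereditary.  Then
  all polynomial rings over~\(A\) are coherent \cite[Chapter~7]{Glaz},
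  and they have finite weak dimension.  So all Laurent polynomial
  rings over~\(A\) are regular coherent.  Their~\(K_{-1}\) vanishes,
  and every \(K_{-n}(A)\) is a direct summand of one of these groups.
  The converse implication is Theorem~\ref{the:main}.

  If \(\dim X=2\), then the kernel of a map \(\Hol^a\to\Hol^b\) is a
  vector bundle because the local rings are regular of dimension two.
  So the kernel of \(A^a\to A^b\) is finitely generated and
  projective.  Thus~\(A\) is regular coherent of weak dimension at
  most two.  If \(A[t]\) were coherent, then \(A[t^{\pm1}]\) would be
  regular coherent.  This is impossible because \(K_{-2}(A)\) is a
  nonzero summand of \(K_{-1}(A[t^{\pm1}])\).
\end{proof}

The group \(K_{-2}(A)\) is a direct summand of
\(K_0(A[s^{\pm1},t^{\pm1}])\).  So Theorem~\ref{the:main} also gives a
finitely generated projective module over
\(\Hol(\C^2)[s^{\pm1},t^{\pm1}]\) that is not stably extended from
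\(\Hol(\C^2)\), although it becomes stably free on each ball
in~\(\C^2\).  Thus the Oka principle fails for families of algebraic
vector bundles on the two-dimensional torus that are parametrised
by~\(\C^2\).

The same classes survive for real analytic functions on~\(\R^m\) with
\(m\ge2\).  Take \(X=\C^m\) and \(x_j=(j,0,\dotsc,0)\), and use the
first two coordinate directions in Example~\ref{exa:Stein}.  Then the
maps~\(\varphi_j\) factor through the ring of complex-valued real
analytic functions on~\(\R^m\).  By naturality, \(w\) is surjective
for this ring as well.  Complex conjugation fixes the
maps~\(\iota_j\).  So the transfer to real-valued functions
multiplies~\(w\) by~\(2\), and \(w\)~is also surjective for the ring
of real-valued real analytic functions.

There is also a purely algebraic version of the main theorem.

\begin{theorem}
  \label{the:product}
  Let~\(R\) be a regular local ring of dimension at least two that
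  contains a field.  Then \(K_{-2}(R^\N)\) surjects onto \(\Gr\).  For
  any free ultrafilter on~\(\N\), the group \(K_{-2}\) of the
  ultrapower of~\(R\) contains an element of infinite order.
\end{theorem}

\begin{proof}
  Let~\(k\) be the prime field of~\(R\), and let \(u,v\) be part of a
  regular system of parameters.  By Cohen's structure theorem, the
  completion of~\(R\) has a quotient \(k'[[u,v]]\).  Let~\(\varphi_j\)
  be the \(j\)th projection \(R^\N\to R\), followed by the map to this
  quotient.  By Lemma~\ref{lem:admissible}, the sequences
  \(a_i\defeq(b_i^{(n_j)})_j\) form an admissible triple in~\(R^\N\)
  for any~\((n_j)\).  So Lemma~\ref{lem:criterion} gives the first
  claim.

  Now let \(n_j\to\infty\).  The same argument shows that the image
  of~\(\kappa\) has infinite order in \(K_{-2}(R^J)\) for each
  infinite subset \(J\subseteq\N\).  The ultrapower is the filtered
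  colimit of the rings~\(R^J\) for~\(J\) in the ultrafilter.  This
  gives the second claim.
\end{proof}

If \(\dim R=2\), then the kernel of a matrix over~\(R\) is free, with
rank at most the number of columns.  So \(R^\N\) and the ultrapowers
of~\(R\) are regular coherent.  For \(R=\Q[[u,v]]\), the
product~\(R^\N\) is Soublin's ring.  An ultrapower of this~\(R\) is a
regular coherent, Henselian local domain that has the same first-order
theory as~\(R\), and yet has nonzero negative K-theory.

Finally, Theorem~\ref{the:product} shows that there is no uniform
bound in the theorem of Bass that \(K_{-2}(R)=0\).  Let~\(e\) be an
idempotent matrix over \(R[s^{\pm1},t^{\pm1}]\).  We say that~\(e\) has
a \emph{stable trivialisation of complexity at most~\(c\)} if, after
adding an identity block and a zero block, it is conjugate to a
diagonal matrix with entries \(0\) and~\(1\) by a matrix~\(g\) of size
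at most~\(c\), such that the entries of \(g\) and~\(g^{-1}\) have
degree at most~\(c\) in \(s^{\pm1}\) and~\(t^{\pm1}\).

\begin{corollary}
  Let~\(R\) be as in Theorem~\textup{\ref{the:product}}.  There are
  idempotent matrices~\(e_n\) over \(R[s^{\pm1},t^{\pm1}]\), of fixed
  size and of bounded degree in \(s^{\pm1}\) and~\(t^{\pm1}\), that all
  have stable trivialisations, but for which the least complexity of a
  stable trivialisation tends to infinity with~\(n\).
\end{corollary}

\begin{proof}
  View~\(\kappa\) as a class in \(K_0(S[s^{\pm1},t^{\pm1}])\) and
  write it as \([e]-q[1]\) for an idempotent matrix~\(e\) and
  \(q\in\N\).  Let~\(e_n\) be the image of~\(e\) under a homomorphism
  \(S\to R\) with \(a_i\mapsto b_i^{(n)}\).  It has a stable
  trivialisation because \(K_{-2}(R)=0\).  Suppose that these may be
  chosen with bounded complexity for all~\(n\) in an infinite
  set~\(J\).  After shrinking~\(J\), the added blocks and the diagonal
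  matrices do not depend on~\(n\).  Then the conjugating matrices
  combine to an invertible matrix over \(R^J[s^{\pm1},t^{\pm1}]\).  So
  the image of~\(\kappa\) in \(K_0(R^J[s^{\pm1},t^{\pm1}])\) is a
  multiple of~\([1]\).  It also lies in the summand \(K_{-2}(R^J)\),
  and hence it vanishes.  This contradicts the proof of
  Theorem~\ref{the:product}.
\end{proof}

\end{document}
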